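\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\bX}{\mathbf X}
\newcommand{\bU}{\mathbf U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}

\title{Inverse problems for convex hulls of\\ spherically symmetric samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical theorems of Carnal and Dwyer describe the mean number of facets
of the convex hull of a spherically symmetric sample for three types of
radial tail. We prove their converses in every dimension, with no further
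assumption on the law. The mean has a finite limit if and only if the
radial tail is regularly varying. It is slowly varying and tends to infinity
if and only if the radius is in the Gumbel domain of attraction. It is
regularly varying with positive index if and only if the tail is regularly
varying at a finite endpoint. Convergence of the number of facets in
distribution also forces regular variation. Finally, if the radius is bounded
or lies in a maximum domain of attraction, then the sequence of means
determines the law up to scale. The proofs rest on a cancellation property
of a nonlinear convolution equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Take $n$ independent points from a spherically symmetric law and count the
facets of their convex hull. Roughly speaking, the lighter the tail of the
law, the faster the count grows, and a regular tail leads to regular growth.
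We study the opposite direction. If the mean count behaves regularly, must
the tail be regular?

To fix notation, let $d\ge2$ and $\bX=(X_1,\dots,X_d)=R\,\bU$, where $\bU$ is
uniform on the unit sphere of $\R^d$ and $R>0$ is independent of $\bU$. Let
$r^*\le\infty$ be the right endpoint of $R$. For $n\ge d+1$ the convex hull
$K_n$ of $n$ independent copies of $\bX$ is a.s.\ a simplicial polytope. We
write $f(K_n)$ for its number of facets and
\[
 \varphi_n=E f(K_n).
\]
The sequence $(\varphi_n)$ is \emph{regularly varying with index $\beta$} if
$\varphi_{\lfloor\lambda n\rfloor}/\varphi_n\to\lambda^\beta$ for all
$\lambda>0$, and \emph{slowly varying} if this holds with $\beta=0$.

The asymptotics of $\varphi_n$ for uniform and normal samples were found by
R\'enyi and Sulanke \cite{RS} in the plane and by Raynaud \cite{Ray} in
$\R^d$. Carnal \cite{Car}, for $d=2$, and Dwyer \cite{Dw}, for general $d$,
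identified three regimes, which we recall as examples.

\begin{example}[Heavy tails]\label{ex:heavy}
If $P(R>r)$ is regularly varying with index $-\alpha\le0$, then
\begin{equation}\label{e:cd}
 \varphi_n\to c_d(\alpha):=2^d\,\frac{m(d\alpha)}{m(\alpha)^d},\qquad
 m(\alpha)=\frac2\pi\int_0^{\pi/2}(\cos\theta)^\alpha\,\dd\theta .
\end{equation}
For limit laws of the polytope itself see \cite{DMR,KMTT}, and \cite{AFGP}
for $\alpha=0$. Does convergence of $\varphi_n$ imply that the tail of $R$ is
regularly varying?
\end{example}

\begin{example}[Light tails]\label{ex:light}
For the normal law, $\varphi_n\sim2^dd^{-1/2}(\pi\log n)^{(d-1)/2}$. More
generally, $\varphi_n$ is slowly varying and tends to infinity for smooth
radial laws in the Gumbel domain of attraction. This domain consists of the
laws for which there is a function $e(r)>0$ with
\[
 P\big(R>r+xe(r)\big)/P(R>r)\to e^{-x},\qquad r\uparrow r^*,\quad x\in\R .
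\]
Can slowly varying growth to infinity occur outside the Gumbel domain?
\end{example}

\begin{example}[Truncated tails]\label{ex:trunc}
If $r^*<\infty$ and $P(R>r^*-\varepsilon)$ is regularly varying at
$\varepsilon=0$ with index $\alpha\ge0$, then $\varphi_n$ is regularly varying
with index $(d-1)/(d-1+2\alpha)$. The uniform laws on the sphere and on the
ball correspond to $\alpha=0$ and $\alpha=1$. Are these the only tails for
which $\varphi_n$ is regularly varying with positive index?
\end{example}

Further results of this kind are in \cite{Has,ZTH}, and Devroye \cite{Dev}
showed that for irregular tails the mean can oscillate widely. All these
results pass from the law to the polytope. We know of no earlier answer to
any of the three questions, even for $d=2$.

We show that each of the three conditions is necessary as well as
sufficient. Thus a single sequence of numbers, which is combinatorial and
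involves no normalizing constants, recognizes all three maximum domains of
attraction.

The problem reduces to an asymptotic relation between $k\star F^d$ and
$k\star F$, where $F$ is a tail function and $k$ is an Abel-type kernel. For
linear relations there are the Mercerian theorem of Drasin and Shea
\cite{DS} and the inverse theorems of \cite{JMRS,DMRS}. Like those papers, we
pass to subsequential limits and then prove uniqueness for the limiting
equation. Here that equation is nonlinear, so uniqueness cannot be read off
from the zeros of a Mellin transform. We obtain it from a maximum principle
for quantile functions.

Section~\ref{sec:cancel} contains this analysis. In Section~\ref{sec:mean} we
answer the three questions. Section~\ref{sec:law} treats convergence of
$f(K_n)$ in distribution, and Section~\ref{sec:exact} the recovery of the law
from the exact values of $\varphi_n$.

\section{A nonlinear cancellation property}\label{sec:cancel}

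For a nonnegative kernel $\ell$ on $(0,\infty)$ write
$(\ell\star F)(t)=\int_0^\infty F(t+x)\ell(x)\,\dd x$. For $0<\kappa\le1$ and
$x>0$ put
\[
 k_\kappa(x)=\frac2\pi\,\frac{\kappa}{\sqrt{e^{2\kappa^2x}-1}},\qquad
 N_\kappa(x)=\frac{\kappa}{\sqrt{1-e^{-2\kappa^2x}}},
\]
and let $k_0(x)=\frac2\pi(2x)^{-1/2}$ and $N_0(x)=(2x)^{-1/2}$ be the limits
as $\kappa\downarrow0$. These functions are strictly decreasing in $x$, and
$k_\kappa\le k_0$. The kernel $k=k_1$ is the density of $-\log\cos\Theta$ for
$\Theta$ uniform on $(0,\pi/2)$, so its Laplace transform is $m$. Moreover,
$k_\kappa(x)=\kappa k(\kappa^2x)$ has total mass $1/\kappa$. The substitution
$z=e^{2\kappa^2x}$ (none is needed for $\kappa=0$) gives
\begin{equation}\label{e:sonine}
 \int_0^yN_\kappa(x)\,k_\kappa(y-x)\,\dd x=1,\qquad y>0 .
\end{equation}

Call $F:\R\to[0,\infty)$ a \emph{$\kappa$-profile} if it is nonincreasing,
right-continuous and not identically zero, if $F(\infty)=0$, and if
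$k_\kappa\star F$ is finite. The \emph{tail} $P(\xi>t)$ of any real random
variable $\xi$ is a $1$-profile. With a $\kappa$-profile we associate
$t^*=\sup\{t:F(t)>0\}$ and
\begin{equation}\label{e:GHA}
 G=k_\kappa\star F,\qquad H=k_\kappa\star F^d,\qquad q=G^{-1},\qquad A=H\circ q .
\end{equation}
Subscripts on $F$ carry over to $G,H,q,A$. The first lemma shows that $q$ and
$A$ are well defined on $(0,G(-\infty))$.

\begin{lemma}\label{l:abel}
The function $G$ is continuous, and it is a decreasing bijection of
$(-\infty,t^*)$ onto $(0,G(-\infty))$. For $0<u<G(-\infty)$,
\begin{gather}
 F(q(u))=\int_0^uN_\kappa\big(q(v)-q(u)\big)\,\dd v,\qquad
 F(q(u))^d=\int_0^uN_\kappa\big(q(v)-q(u)\big)\,A(\dd v),\label{e:inv}\\
 A(\dd v)\le d\,F(q(u))^{d-1}\,\dd v\quad\text{on }(0,u).\label{e:dens}
\end{gather}
In particular, $G$ determines $F$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $G(t)=\int_t^\infty g$ and $H(t)=\int_t^\infty h$, where
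\[
 g(s)=\int_{(s,\infty)}k_\kappa(y-s)\,|\dd F(y)|,\qquad
 h(s)=\int_{(s,\infty)}k_\kappa(y-s)\,|\dd F^d(y)| .
\]
We have $g(s)>0$ exactly for $s<t^*$, which proves the first claim. By
\eqref{e:sonine} and Fubini's theorem,
\[
 F(t)=\int_t^\infty N_\kappa(s-t)g(s)\,\dd s,\qquad
 F(t)^d=\int_t^\infty N_\kappa(s-t)h(s)\,\dd s .
\]
On $(t,\infty)$ we have $|\dd F^d|\le dF(t)^{d-1}|\dd F|$, hence
$h\le dF(t)^{d-1}g$. Now substitute $v=G(s)$.
\end{proof}

Let $F$ be a tail. Jensen's inequality gives $A(u)\ge u^d$, so
\[
 \kappa_u:=\big(u^d/A(u)\big)^{1/(d-1)}\in(0,1],\qquad 0<u<1 .
\]
We rescale $F$ around $q(u)$ by setting
$F_u(x)=u^{-1}\kappa_uF(q(u)+\kappa_u^2x)$. A change of variables shows that
$F_u$ is a $\kappa_u$-profile with
\begin{equation}\label{e:rescale}
 G_u(x)=\frac{G(q(u)+\kappa_u^2x)}{u},\qquad
 q_u(v)=\frac{q(uv)-q(u)}{\kappa_u^2},\qquad A_u(v)=\frac{A(uv)}{A(u)} .
\end{equation}
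Regular variation of $A$ makes this family relatively compact.

\begin{theorem}\label{t:limits}
Let $F$ be a tail. Suppose that $A$ is regularly varying at $0$ with index $p$
and that $\kappa_u\to\kappa<1$ as $u\downarrow0$. Then every sequence
$u_j\downarrow0$ has a subsequence along which $F_u\to F_*$ at the continuity
points of $F_*$ and $q_u\to q_*$ pointwise. Here $F_*$ is a $\kappa$-profile
with $G_*(-\infty)=\infty$ and
\begin{equation}\label{e:limit}
 A_*(v)=v^p,\qquad v>0 .
\end{equation}
\end{theorem}

\begin{proof}
The function $\kappa_u$ is regularly varying with index
$\gamma=(d-p)/(d-1)$. Hence $\gamma\ge0$, and $\gamma=0$ if $\kappa>0$. Fix
$\lambda>1$ with $\lambda\kappa<1$, and write
$I_\kappa(y)=\int_0^yk_\kappa$. For $v>0$ and small $u$, let $t=q_u(v)$ and
$t'=q_u(\lambda v)<t$. Since the kernel decreases,
\begin{equation}\label{e:rem}
 \int_M^\infty F_u(y)\,k_{\kappa_u}(y-x)\,\dd y\le G_u(M),\qquad x\le M .
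\end{equation}
Therefore
\[
 (\lambda-1)v\le\int_{t'}^tF_u(y)\,k_{\kappa_u}(y-t')\,\dd y\le\lambda v .
\]
Together with the monotonicity of $F_u$, this yields
\begin{equation}\label{e:apriori}
 \frac{A_u(v)}{v}\le F_u(t)^{d-1}\le\frac{A_u(\lambda v)}{(\lambda-1)v},
 \qquad
 \frac{(\lambda-1)v}{F_u(t')}\le I_{\kappa_u}(t-t')\le\frac{\lambda v}{F_u(t)} .
\end{equation}
Apply the first pair of bounds at $v$ and at $\lambda v$, and let
$u\downarrow0$. For some $c>0$ that does not depend on $v$, we get
\[
 c\,v^\gamma\le\liminf I_{\kappa_u}(t-t')\le\limsup I_{\kappa_u}(t-t')
 \le\lambda v^\gamma<I_\kappa(\infty).
\]
The upper bound shows that $t-t'$ stays bounded. Since $q_u(1)=0$, it follows
that $q_u(v)$ stays bounded for every $v>0$. In particular,
\begin{equation}\label{e:tight}
 \lim_{M\to\infty}\limsup_{u\downarrow0}G_u(M)=0 .
\end{equation}
The lower bound and $I_{\kappa_u}\le I_0$ show that $\liminf(t-t')$ is bounded
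away from $0$ for $v\ge1$. Hence $\limsup_{u\downarrow0}q_u(v)\to-\infty$ as
$v\to\infty$. By \eqref{e:apriori}, $F_u(x)$ then stays bounded for every
$x\in\R$.

Helly's theorem gives a subsequential limit $F_*$, which we take
right-continuous. Dominated convergence on bounded intervals, together with
\eqref{e:rem} and \eqref{e:tight}, gives $G_u\to k_\kappa\star F_*$ and
$H_u\to k_\kappa\star F_*^d$ pointwise. We have $G_*(0)=1$ and
$G_*(\infty)=0$, so $F_*$ is a $\kappa$-profile. Boundedness of each $q_u(v)$
gives $G_*(-\infty)=\infty$. By Lemma~\ref{l:abel}, $q_u\to q_*$. Finally,
$H_u=A_u\circ G_u$ and $A_u(v)\to v^p$ locally uniformly, which gives
\eqref{e:limit}.
\end{proof}

It remains to solve \eqref{e:limit}, that is,
$k_\kappa\star F_*^d=(k_\kappa\star F_*)^p$. Translating a profile does not
change $A$. The cancellation property we need therefore says that two
profiles with the same $A$ are translates of each other, or equivalently that
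$q_1-q_2$ is constant.

\begin{theorem}\label{t:cancel}
Let $F_1,F_2$ be $\kappa$-profiles, let $0<u<\min_iG_i(-\infty)$, and suppose
that $A_1=A_2$ on $(0,u]$. If $w=q_1-q_2$ attains its maximum or its minimum
over $(0,u]$ at $u$, then $w$ is constant on $(0,u]$.
\end{theorem}

\begin{proof}
By symmetry, consider a maximum. Put $n_i(v)=N_\kappa(q_i(v)-q_i(u))$ and
$b_i=F_i(q_i(u))$. Since $w(v)\le w(u)$ and $N_\kappa$ decreases, $n_1\ge n_2$
on $(0,u)$. By \eqref{e:inv}, and by \eqref{e:dens} for $F_2$,
\[
 b_1^d-b_2^d=\int_0^u(n_1-n_2)\,\dd A_2
 \le d\,b_2^{d-1}\int_0^u(n_1-n_2)\,\dd v=d\,b_2^{d-1}(b_1-b_2).
\]
Strict convexity of $b\mapsto b^d$ forces $b_1=b_2$. Hence the continuous
functions $n_1\ge n_2$ have equal integrals, and so coincide. As $N_\kappa$ is
injective, $w(v)=w(u)$ for all $v<u$.
\end{proof}

\begin{corollary}\label{c:cancel}
Let $F_1,F_2$ be $\kappa$-profiles with $A_1=A_2$ on $(0,u]$. If $w=q_1-q_2$
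has a limit in $[-\infty,\infty]$ at $0$, then $w$ is constant on $(0,u]$. In
particular, the limit is finite.
\end{corollary}

\begin{proof}
Otherwise the supremum or the infimum of $w$ over $(0,u]$ differs from
$w(0+)$, and is then attained at some $u'\in(0,u]$. By
Theorem~\ref{t:cancel}, $w$ is constant on $(0,u']$, so $w(u')=w(0+)$. This is
a contradiction.
\end{proof}

On a logarithmic scale, the three examples of Section~\ref{sec:intro}
correspond to the following classes of tails $F$. Here $\alpha,\eta\ge0$.
\begin{itemize}
\item $F\in\cF(\alpha)$ if $t^*=\infty$ and $F(t+x)/F(t)\to e^{-\alpha x}$ for
 all $x$ as $t\to\infty$.
\item $F\in\cG$ if there is a function $a(t)>0$ such that $a(t)\to0$ and
 $F(t+a(t)x)/F(t)\to e^{-x}$ for all $x$ as $t\uparrow t^*$.
\item $F\in\cW(\eta)$ if $t^*<\infty$ and $F(t^*-\varepsilon)$ is regularly
 varying at $\varepsilon=0$ with index $\eta$.
\end{itemize}

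We need a linear fact about these classes. For $j\ge1$, let $V_j>0$ be such
that $V_j^2$ has the beta law with parameters $j/2$ and $1/2$. Then
$-\log V_j$ has a decreasing density $\ell_j(x)$ proportional to
$e^{-jx}(1-e^{-2x})^{-1/2}$, and $\ell_1=k$. The next lemma is essentially
known \cite{HP}. We prove it in the form we need, including the boundary
indices.

\begin{lemma}\label{l:transfer}
Let $T$ be a tail and $S=\ell_j\star T$.
\begin{enumerate}
\item[(i)] $T\in\cF(\alpha)$ if and only if $S\in\cF(\alpha)$. In this case
 $S\sim E[V_j^\alpha]\,T$.
\item[(ii)] $T\in\cG$ if and only if $S\in\cG$, with the same function $a$. In
 this case $S\sim c_j\sqrt a\,T$ for a constant $c_j>0$.
\item[(iii)] $T\in\cW(\eta)$ if and only if $S\in\cW(\eta+1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tails $S$ and $T$ have the same endpoint $t^*$. Also $\sqrt x\,\ell_j(x)$
is bounded and tends to some $c>0$ as $x\downarrow0$.

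(i) The direct part follows by bounded convergence. For the converse with
$\alpha>0$ we use \cite[Theorem~4.2]{JMRS}; see also
\cite[Section~4]{DMRS}. It states the following. If $V,Z>0$ are independent,
$EV^{\alpha+\delta}<\infty$ for some $\delta>0$, and
$EV^{\alpha+i\theta}\ne0$ for all real $\theta$, then regular variation of
$P(VZ>r)$ with index $-\alpha$ implies that of $P(Z>r)$. This applies to
$V_j$, since $EV_j^z$ is a constant multiple of
$\Gamma(\frac{j+z}2)/\Gamma(\frac{j+1+z}2)$. For $\alpha=0$, use
$S(t)\le T(t)\le S(t-x)/\int_0^x\ell_j$ with $x$ large.

(ii) Write $a=a(t)$ and $\ell^t(x)=\sqrt a\,\ell_j(ax)$. Then
$\ell^t(x)\to cx^{-1/2}$, and $\sqrt x\,\ell^t(x)$ is uniformly bounded.

If $T\in\cG$, then $\int_t^\infty T\sim aT(t)$; see
\cite[Theorem~1.2.5]{dHF}. By Scheff\'e's lemma, $T(t+ax)/T(t)\to e^{-x}$ in
$L^1(y,\infty)$ for each $y$. Hence
$S(t+ay)/(\sqrt a\,T(t))\to c\sqrt\pi\,e^{-y}$.

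Conversely, let $S\in\cG$ and $T_t(x)=\sqrt a\,T(t+ax)/S(t)$. Then
$(\ell^t\star T_t)(x)=S(t+ax)/S(t)\to e^{-x}$. Since
$T_t(x)\int_0^1\ell^t\le(\ell^t\star T_t)(x-1)$, each $T_t(x)$ stays bounded.
By the analogue of \eqref{e:rem}, every Helly limit $T_*$ satisfies
$c\int_0^\infty T_*(x+y)y^{-1/2}\dd y=e^{-x}$. Lemma~\ref{l:abel} with
$\kappa=0$ gives $T_*(x)=e^{-x}/(c\sqrt\pi)$. Thus $T_t(x)/T_t(0)\to e^{-x}$.

(iii) Put $\tau(y)=T(t^*-y)$. As $\varepsilon\downarrow0$,
\[
 S(t^*-\varepsilon)\sim c\int_0^\varepsilon\tau(\varepsilon-x)x^{-1/2}\,\dd x .
\]
Both $\tau$ and the integral are nondecreasing, and their Laplace transforms
differ by the factor $\sqrt{\pi/z}$. The claim follows from Karamata's
Tauberian theorem \cite[Theorem~1.7.1$'$]{BGT}.
\end{proof}

The function $\log m$ is strictly convex, and
$m(\alpha)\sim\sqrt{2/(\pi\alpha)}$ as $\alpha\to\infty$. Hence
$m(d\alpha)/m(\alpha)^d$ is an increasing bijection of $[0,\infty)$ onto
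$[1,\infty)$. We can now combine Theorems~\ref{t:limits} and~\ref{t:cancel}.

\begin{theorem}\label{t:inverse}
Let $F$ be a tail and $\alpha,\eta\ge0$. Then, with limits taken as
$u\downarrow0$:
\begin{enumerate}
\item[(i)] $F\in\cF(\alpha)$ if and only if
 $A(u)/u^d\to m(d\alpha)/m(\alpha)^d$.
\item[(ii)] $F\in\cG$ if and only if $A(u)/u^d$ is slowly varying and tends to
 infinity.
\item[(iii)] $F\in\cW(\eta)$ if and only if $A$ is regularly varying with
 index $p=d-(d-1)/(2\eta+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The direct parts.} Apply Lemma~\ref{l:transfer} to $F$ and $F^d$, and
recall that $H=A\circ G$. In (i), $G\sim m(\alpha)F$ and
$H\sim m(d\alpha)F^d$. In (ii), $G(t+ax)/G(t)\to e^{-x}$ and
$H(t+ax)/H(t)\to e^{-dx}$, so the monotone function $A$ is regularly varying
with index $d$. Moreover, $H/G^d$ is of order $a^{(1-d)/2}\to\infty$. In
(iii), $G\in\cW(\eta+\frac12)$ and $H\in\cW(d\eta+\frac12)$, so $A$ has index
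$(d\eta+\frac12)/(\eta+\frac12)=p$.

\emph{Converse in (iii).} Here $p<d$, so $\kappa_u\to0$. Consider the
$0$-profile $F_\circ(x)=b\,|x|^\eta\mathbf 1_{\{x<0\}}$. For it, $A_\circ(v)$
is a fixed positive multiple of $b^{d-p}v^p$, and we choose $b$ so that
$A_\circ(v)=v^p$. Then $q_\circ(v)=-cv^{\theta}$ with $c>0$ and
$\theta=1/(\eta+\frac12)$.

Let $q_*$ be a limit from Theorem~\ref{t:limits}. Since $q_*$ is monotone and
$q_\circ(0+)=0$, the difference $q_*-q_\circ$ has a limit at $0$. By
Corollary~\ref{c:cancel} it is constant. As $q_*(1)=0$, all subsequential
limits agree, and
\[
 \frac{q(uv)-q(u)}{\kappa_u^2}\to c\,(1-v^\theta),\qquad v>0 .
\]
Such a relation implies that $t^*=q(0+)$ is finite and that $t^*-q(u)$ is
regularly varying with index $\theta$; see \cite[Theorem~B.2.2]{dHF}. Thus
$G\in\cW(\eta+\frac12)$, and Lemma~\ref{l:transfer} gives $F\in\cW(\eta)$.

\emph{Converse in (ii), and in (i) for $\alpha>0$.} Now $p=d$, the function
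$\kappa_u$ is slowly varying, and $\kappa_u\to\kappa<1$. In (i),
$\kappa^{1-d}=m(d\alpha)/m(\alpha)^d$ and we put $\nu=\alpha\kappa^2$. In (ii),
$\kappa=0$ and we put $\nu=\frac2\pi d^{1/(d-1)}$. The Laplace transform
$\hat k_\kappa(z)$ equals $m(z/\kappa^2)/\kappa$ for $\kappa>0$ and
$\sqrt{2/(\pi z)}$ for $\kappa=0$. In both cases
$\hat k_\kappa(d\nu)=\hat k_\kappa(\nu)^d$. So the $\kappa$-profile
$F_\circ(x)=e^{-\nu x}/\hat k_\kappa(\nu)$ has $A_\circ(v)=v^d$ and
$q_\circ(v)=-\nu^{-1}\log v$.

We do not know in advance that $q_*-q_\circ$ has a limit at $0$. We therefore
maximize an increment, as in the usual proof of the Choquet--Deny theorem
\cite{CD}. Fix $\lambda>1$, let $M=\limsup_{u\downarrow0}q_u(1/\lambda)$, and
apply Theorem~\ref{t:limits} to a sequence along which $M$ is approached. The
identity
\begin{equation}\label{e:cocycle}
 q_u(v/\lambda)-q_u(v)=(\kappa_{uv}/\kappa_u)^2\,q_{uv}(1/\lambda)
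\end{equation}
shows that $q_*(v/\lambda)-q_*(v)\le M$ for all $v$, with equality at $v=1$.
The profile $\lambda F_*$ has quantile function $q_*(v/\lambda)$, and it also
satisfies \eqref{e:limit} because $p=d$. Theorem~\ref{t:cancel} gives
\[
 q_*(v/\lambda)-q_*(v)=M,\qquad 0<v\le1 .
\]
If $M\ne\nu^{-1}\log\lambda$, then $q_*-q_\circ$ tends to $\infty$ or to
$-\infty$ at $0$, contrary to Corollary~\ref{c:cancel}. The same argument
applies to the lower limit. Using \eqref{e:cocycle} once more for $v>1$, we
conclude that $q_u\to q_\circ$ on $(0,\infty)$. By Lemma~\ref{l:abel}, every
limit $F_*$ equals $F_\circ$. Hence
\begin{equation}\label{e:asym}
 q(uv)-q(u)\sim-\frac{\kappa_u^2}{\nu}\log v\quad(v\ne1),\qquad
 F(q(u))\sim\frac{u}{\hat k_\kappa(\nu)\,\kappa_u} .
\end{equation}
Inverting the first relation gives
$G(t+\kappa_{G(t)}^2x)/G(t)\to e^{-\nu x}$ as $t\uparrow t^*$. For $\kappa>0$
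this means that $G\in\cF(\alpha)$, and for $\kappa=0$ that $G\in\cG$.
Lemma~\ref{l:transfer} transfers the conclusion to $F$.

\emph{Converse in (i) for $\alpha=0$.} Let $\xi$ have density $k$ and put
$Z_t=F(t+\xi)/G(t)$. Then $EZ_t=1$ and $EZ_t^d\to1$ as $t\uparrow t^*$, so
$Z_t\to1$ in $L^2$. Since $k>0$ and $F$ is monotone, $F(t+x)/G(t)\to1$ for
every $x>0$. Hence $t^*=\infty$ and $F\in\cF(0)$.
\end{proof}

\section{The inverse problem for the mean number of facets}\label{sec:mean}

We return to the random polytopes $K_n$. The following theorem is our main
result.

\begin{theorem}\label{t:main}
Let $d\ge2$ and let $R>0$ have an arbitrary law.
\begin{enumerate}
\item[(i)] $\varphi_n$ has a finite limit if and only if $P(R>r)$ is regularly
 varying at infinity with some index $-\alpha\le0$. The limit is
 $c_d(\alpha)$, and it determines $\alpha$.
\item[(ii)] $\varphi_n$ is slowly varying and tends to infinity if and only if
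 $R$ is in the Gumbel domain of attraction.
\item[(iii)] $\varphi_n$ is regularly varying with some index $\beta>0$ if and
 only if $r^*<\infty$ and $P(R>r^*-\varepsilon)$ is regularly varying at
 $\varepsilon=0$ with some index $\alpha\ge0$. In this case
 $\beta=(d-1)/(d-1+2\alpha)$.
\end{enumerate}
\end{theorem}

Let $R_j=(X_1^2+\dots+X_j^2)^{1/2}$, so that $R_d=R$. By spherical symmetry,
$R_j$ has the law of $V_jR_{j+1}$ with independent factors. From now on,
\[
 F(t)=P(\log R_2>t),\qquad\text{so that}\qquad G(t)=P(\log|X_1|>t).
\]
The proof starts with the geometric meaning of $H$. For $d=2$ it goes back to
Carnal \cite{Car}; for general $d$ see Zhao, Tong and Huang \cite{ZTH}. We
include a short derivation.

\begin{lemma}\label{l:dist}
Let $D$ be the distance from the origin to the affine hull of $d$ independent
copies of $\bX$. Then $P(\log D>t)=H(t)$, and
\begin{equation}\label{e:phi}
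 \varphi_n=\binom nd\int_0^1
 \Big[\Big(1-\frac u2\Big)^{n-d}+\Big(\frac u2\Big)^{n-d}\Big]A(\dd u),
 \qquad n\ge d+1 .
\end{equation}
\end{lemma}

\begin{proof}
Take independent spherically symmetric vectors $\bX^{(1)},\dots,\bX^{(d)}$,
possibly with different laws. Let $Y_i$ be the length of the projection of
$\bX^{(i)}$ onto the first two coordinates. We claim that $D$ has the law of
$V_1\min_iY_i$, with $V_1$ independent of the $Y_i$. For equal laws this is the
first assertion.

Suppose first that $\bX^{(i)}$ is normal with covariance $\lambda_i^{-1}I$, and
put $\Lambda=\sum\lambda_i$. Then
$1/D=|Z^{-1}(\sqrt{\lambda_1},\dots,\sqrt{\lambda_d})^\top|$, where $Z$ is a
standard normal $d\times d$ matrix. By rotation invariance this has the law of
$\sqrt\Lambda\,|Z^{-1}e_1|$. Now $1/|Z^{-1}e_1|$ is the distance from the first
row of $Z$ to the span of the other rows. So $D$ has the law of
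$|Z_{11}|/\sqrt\Lambda$. On the other hand,
$P(\min_iY_i>r)=e^{-\Lambda r^2/2}$, so $V_1\min_iY_i$ has the same law.

Next fix a bounded continuous function $\psi$. Let $\delta(r_1,\dots,r_d)$ be
the value of $E\psi(D)-E\psi(V_1\min_iY_i)$ when $|\bX^{(i)}|=r_i$ for each
$i$. The function $\delta$ is bounded and continuous on $(0,\infty)^d$. By the
normal case,
\[
 \int\delta(r_1,\dots,r_d)\prod_ir_i^{d-1}e^{-\lambda_ir_i^2/2}\,\dd r_i=0
 \qquad\text{for all }\lambda_i>0 .
\]
Uniqueness of Laplace transforms gives $\delta=0$, and the claim follows by
conditioning on the radii.

Finally, $d$ given sample points span a facet if and only if the other $n-d$
points lie on one side of their affine hull. The half-space on the side away
from the origin has probability $G(\log D)/2$, and $G(\log D)$ has
distribution function $A$. This gives \eqref{e:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
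The second term in \eqref{e:phi} contributes $O(n^d2^{-n})$, which is
negligible because $\varphi_n\ge d+1$. The integral of the first term is the
Laplace--Stieltjes transform of $y\mapsto A(2(1-e^{-y}))$, $0<y<\log 2$,
evaluated at $n-d$. This transform is monotone, so its regular variation can
be tested along the integers. By Karamata's Tauberian theorem, $\varphi_n$ is
regularly varying with index $\beta$ if and only if $A$ is regularly varying at
$0$ with index $p=d-\beta$, and then
\begin{equation}\label{e:kar}
 \varphi_n\sim\frac{\Gamma(p+1)}{d!}\,n^dA(2/n).
\end{equation}

We check that $\beta\le1$. For $d\ge3$, put $W=(1-e^{2t}/R^2)_+$. The beta laws
of $R_2^2/R^2$ and $X_1^2/R^2$ give $F(t)=EW^{(d-2)/2}$ and
$G(t)\ge c\,EW^{(d-1)/2}$ for some $c>0$. By Jensen's inequality,
$F^{d-1}\le CG^{d-2}$. For $d=2$ this bound is trivial. Since
$H\le F^{d-1}G$, we get $A(u)\le Cu^{d-1}$, so $\beta\le1$. Every positive
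index is therefore of the form $(d-1)/(d-1+2\alpha)$ with $\alpha\ge0$.
Likewise, $A(u)\ge u^d$ and \eqref{e:kar} show that every finite limit of
$\varphi_n$ equals $c_d(\alpha)$ for a unique $\alpha\ge0$.

By \eqref{e:kar} and Theorem~\ref{t:inverse}, the three conditions on
$\varphi_n$ are equivalent to
\[
 F\in\cF(\alpha),\qquad F\in\cG,\qquad F\in\cW\big(\alpha+\tfrac{d-2}2\big),
\]
respectively. Apply Lemma~\ref{l:transfer} with $j=2,\dots,d-1$. These
conditions then say that the tail of $\log R$ lies in $\cF(\alpha)$, $\cG$ and
$\cW(\alpha)$, respectively, which are the stated conditions on $R$. In the
Gumbel case we use that $e(r)/r\to0$ \cite[Section~1.2]{dHF}, and that
$a(\log r)=e(r)/r$.
\end{proof}

\begin{remark}\label{r:vertices}
For $d=2$ the number of vertices of $K_n$ is $f(K_n)$, and for $d=3$ it is
$f(K_n)/2+2$. In these dimensions Theorem~\ref{t:main} therefore holds for
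vertices too, with the corresponding change in the limit. For $d\ge4$ we do
not know whether it does. Since $f(K_n)$ is affine invariant, all our results
extend to nondegenerate elliptical laws.
\end{remark}

\begin{example}
Suppose that $\varphi_n\sim2^dd^{-1/2}(\pi\log n)^{(d-1)/2}$, as for the normal
law. By \eqref{e:kar} and \eqref{e:asym},
$q(e^{-s-1})-q(e^{-s})\sim1/(2s)$. Hence $\exp q(e^{-s})$ is regularly varying
in $s$ with index $1/2$. It follows that $P(|X_1|>r)=\exp(-r^2L(r))$ with $L$
slowly varying.
\end{example}

\begin{example}
Convergence along a geometric subsequence is not enough in part (i). Let
$P(R=2^j)=2^{-j}$ for $j\ge1$. This tail is not regularly varying. However,
$F(t+\log2)=F(t)/2$ for $t\ge0$, so $A(u/2)=2^{-d}A(u)$ for small $u$.
Substituting $u=v/n$ in \eqref{e:phi}, we see by dominated convergence that
$\varphi_n$ has a finite limit along $n=2^j$.
\end{example}

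\section{The inverse problem for limit laws}\label{sec:law}

The limit theorems mentioned in Example~\ref{ex:heavy} concern distributions
rather than means. Their hypothesis is also necessary.

\begin{theorem}\label{t:law}
If $f(K_n)$ converges in distribution to a finite random variable, then
$P(R>r)$ is regularly varying with some index $-\alpha\le0$, and the limit law
has mean $c_d(\alpha)$. In particular, this conclusion holds whenever the
combinatorial type of $K_n$ converges in distribution.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}(i), it suffices to show that tightness of $(f(K_n))$
implies uniform integrability. Write $T(r)=P(R>r)$. We first claim that there
is a constant $C\ge1$ with
\begin{equation}\label{e:doubling}
 T(r/4)\le C\,T(r),\qquad r>0 .
\end{equation}
If not, there are $r_j$ and $\varepsilon_j\to0$ such that
$p_j=T((1-\varepsilon_j)r_j)>0$ and $T(r_j)\le p_j/j$. For bounded $R$, take
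$r_j=r^*$. Otherwise choose $r$ with $T(r/4)\ge j^jT(r)$ and divide $[r/4,r]$
into $j$ intervals of equal logarithmic length.

Put $n_j=\lceil\sqrt j/p_j\rceil$. With probability tending to one, all $n_j$
points have norm at most $r_j$, while the number of points with norm above
$(1-\varepsilon_j)r_j$ tends to infinity. The directions are independent of the
norms. So $K_{n_j}/r_j$ converges in probability to the unit ball in the
Hausdorff metric. Hence $f(K_{n_j})\to\infty$ in probability, contrary to
tightness. This proves \eqref{e:doubling}.

Realize the sample as $\varrho_i\bU_i$, $i\le n$, where
$\varrho_i=\inf\{r:T(r)\le\xi_i\}$. Here $\xi_1<\dots<\xi_n$ are uniform order
statistics, and $(\bU_i)_{i\ge1}$ are iid uniform directions independent of
them. Let $\tau$ be the least $j$ for which the convex hull of
$\bU_1,\dots,\bU_j$ contains the ball of radius $1/2$ about the origin. It has
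an exponentially decaying tail.

If $\tau\le n$, then $K_n$ contains the ball of radius $\varrho_\tau/2$. By
\eqref{e:doubling}, every vertex $\varrho_i\bU_i$ then satisfies
\[
 \xi_i\le T(\varrho_\tau/4)\le C\,T(\varrho_\tau)\le C\xi_\tau .
\]
For $j\le l<n$ we have $P(\xi_{l+1}\le C\xi_j)=P(B_l<j)$, where $B_l$ is
binomial with parameters $l$ and $1/C$. Therefore
\[
 P(K_n\text{ has more than $l$ vertices})
 \le P\big(\tau>l/(2C)\big)+P\big(B_l<l/(2C)\big).
\]
The right-hand side does not depend on $n$ and decays exponentially in $l$. A
polytope with $l$ vertices has at most $\binom ld$ facets, so $(f(K_n))$ is
uniformly integrable.
\end{proof}

\section{Exact identification of the law}\label{sec:exact}

So far we have used only the asymptotic behavior of $\varphi_n$. For a large
class of laws, the exact values determine the law up to scale.

\begin{theorem}\label{t:exact}
Suppose that $R$ is bounded, or lies in the Gumbel domain of attraction, or
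has a regularly varying tail with index $-\alpha<0$. Let $\bX'$ be any
spherically symmetric vector with $P(\bX'=0)=0$ whose mean facet numbers equal
$\varphi_n$ for all large $n$. Then $\bX'$ has the law of $c\bX$ for some
$c>0$.
\end{theorem}

\begin{proof}
Use the subscripts $1$ and $2$ for $\bX$ and $\bX'$. By \eqref{e:phi}, the
numbers $\varphi_n/\binom nd$ are moments of a measure on $(0,1)$, namely the
sum of the images of $A(\dd u)$ under $u\mapsto u/2$ and $u\mapsto1-u/2$. The
moments of large order determine this measure, so $A_1=A_2=:A$. A spherically
symmetric law is determined by the law of $|X_1|$. It therefore suffices to
show that $q_1-q_2$ is constant. If $R$ is bounded, then $q_1(0+)$ is finite
and $q_2$ is monotone, so Corollary~\ref{c:cancel} applies.

In the other two cases \eqref{e:asym} holds for both laws. Put
$Q_i(s)=q_i(e^{-s})$, $b_i(s)=F_i(Q_i(s))$, $\omega_s=\kappa_{e^{-s}}$ and
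$w=Q_1-Q_2$. For some $b>0$, as $s\to\infty$,
\begin{equation}\label{e:scales}
 Q_i(s+1)-Q_i(s)\sim\omega_s^2/\nu,\qquad b_i(s)\sim b\,e^{-s}/\omega_s,\qquad
 \omega_{s+y}\sim\omega_s ,
\end{equation}
the last locally uniformly in $y$. Below, $s\ge s_0$ with $s_0$ large, and the
constants $c,C$ do not depend on $s$ or $L$. We derive a linear equation for
$w$ and then use an oscillation argument of the kind familiar from nonlocal
equations \cite{Sil}.

\emph{Step 1: the linear equation.} Write $N=N_1$. For $y>s$ put
$\Delta_i=Q_i(y)-Q_i(s)$ and
\[
 \rho_s(y)=\int_0^1\big|N'(\theta\Delta_1+(1-\theta)\Delta_2)\big|\,\dd\theta,
 \qquad B_s=\sum_{j=0}^{d-1}b_1(s)^jb_2(s)^{d-1-j} .
\]
Let $\sigma_s$ be the image of the measure $B_s\,\dd v-A(\dd v)$ on
$(0,e^{-s})$ under $y=-\log v$. By \eqref{e:dens} and \eqref{e:scales},
\begin{equation}\label{e:sigma}
 0\le\sigma_s(\dd y)\le B_se^{-y}\dd y,\qquad
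 \sigma_s(\dd y)\ge\tfrac12B_se^{-y}\dd y\quad\text{on }(s+1,\infty).
\end{equation}
By \eqref{e:inv},
$\int(N(\Delta_1)-N(\Delta_2))\,\dd\sigma_s=B_s(b_1-b_2)-(b_1^d-b_2^d)=0$. In
other words,
\begin{equation}\label{e:harm}
 \int_s^\infty\big(w(y)-w(s)\big)\,\rho_s(y)\,\sigma_s(\dd y)=0 .
\end{equation}

\emph{Step 2: bounds on the kernel.} Since
$|N'(x)|=e^{-2x}(1-e^{-2x})^{-3/2}$, the function $\rho_s$ decreases. For
$y\ge s+1$, replacing $y$ by $y+3$ increases $\Delta_i$ by at most
$C\omega_y^2\le C\min(1,\Delta_i)$. Hence
\begin{equation}\label{e:harnack}
 \rho_s(y)\le C\rho_s(y+3),\qquad y\ge s+1 .
\end{equation}
Also $x|N'(x)|\le N(x)$ and
$\rho_s|\Delta_1-\Delta_2|=|N(\Delta_1)-N(\Delta_2)|$. Thus
$\rho_s\Delta_1\le2N(\min_i\Delta_i)$, and by \eqref{e:inv}
\begin{equation}\label{e:drift}
 \int\rho_s\Delta_1\,\dd\sigma_s\le2B_s(b_1+b_2)\le CB_se^{-s}/\omega_s .
\end{equation}

Let $L\ge s_0+3$ and $s\le L-2$. Define the measure
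$\pi=\rho_s\sigma_s/(B_s\rho_s(L)e^{-L})$. By \eqref{e:sigma},
\begin{equation}\label{e:pi}
 \pi(\dd y)\ge\tfrac12\dd y\ \text{ on }(L-1,L),\qquad
 \pi(\dd y)\le e^{L-y}\dd y\ \text{ on }(L,\infty).
\end{equation}
Let $\chi$ be the continuous function that equals $0$ up to $L-3$, equals $1$
from $L-2$ on, and is an affine function of $Q_1$ in between. We claim that
\begin{equation}\label{e:chi}
 \int_s^\infty\big(\chi(y)-\chi(s)\big)\,\pi(\dd y)\le C_0
\end{equation}
for a constant $C_0\ge1$. The integrand vanishes for $y\le L-3$. The range
$y\ge\max(s+1,L-3)$ has bounded $\pi$-measure, by \eqref{e:sigma} and
\eqref{e:harnack}. The range $y<s+1$ matters only if $s>L-4$. In that case
$\chi(y)-\chi(s)\le C\Delta_1/\omega_s^2$ and $\rho_s(L)\ge c\,\omega_s^{-3}$,
so \eqref{e:drift} gives the claim.

\emph{Step 3: the oscillation of $w$.} Let $\Omega(L)$ be the oscillation of
$w$ on $[s_0,L]$. Put $\zeta=1/(32C_0)$, and choose $0<\delta\le1/17$ with
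$e^{-3\delta}\ge1-\zeta$. We show that, for $K>0$ and $L\ge s_0+3$,
\begin{equation}\label{e:step}
 \Omega(y)\le Ke^{\delta y}\ \text{ for all }y\ge L
 \quad\Longrightarrow\quad \Omega(L-3)\le Ke^{\delta(L-3)} .
\end{equation}
Divide $w$ by $Ke^{\delta L}$, change its sign if necessary, and add a
constant. We may then assume that $\min_{[s_0,L]}w=0$, that $w\le1$ on
$[s_0,L]$, that $w\le1/2$ on a subset $J$ of $(L-1,L)$ of measure at least
$1/2$, and that $w(y)\le e^{\delta(y-L)}$ for $y>L$. It suffices to prove that
$w\le1-\zeta$ on $[s_0,L-3]$.

Suppose not, and put $z=w-\zeta\chi$. The maximum of $z$ over $[s_0,L]$ exceeds
$1-\zeta$, so it is attained at some $s<L-2$. The difference $z(y)-z(s)$ is at
most $0$ on $(s,L]$, at most $-1/2$ on $J$, and at most $e^{\delta(y-L)}-1$ for
$y>L$. By \eqref{e:harm}, \eqref{e:chi} and \eqref{e:pi},
\[
 -\frac1{32}\le\int_s^\infty\big(z(y)-z(s)\big)\,\pi(\dd y)
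 \le-\frac18+\frac{\delta}{1-\delta}\le-\frac1{16} .
\]
This contradiction proves \eqref{e:step}.

By \eqref{e:scales}, $\Omega$ grows at most linearly. So for each $K>0$ the
hypothesis of \eqref{e:step} holds when $L$ is large. Backward induction gives
$\Omega(y)\le Ke^{\delta y}$ for all $y\ge s_0$. Letting $K\downarrow0$, we see
that $w$ is constant on $[s_0,\infty)$. By Corollary~\ref{c:cancel}, it is
constant everywhere.
\end{proof}

\begin{remark}
Among spherically symmetric laws, the mean facet numbers thus characterize, up
to scale, the normal law, each multivariate Student law, and the uniform laws
on the ball and on the sphere. We do not know whether Theorem~\ref{t:exact}
holds with no assumption on $R$.
\end{remark}

\end{document}
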